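\documentclass[aps,pre,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Wi}{\mathrm{Wi}}

\begin{document}

\title{Elastic force and velocity spectrum in turbulence of
dilute polymer solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider elastic turbulence in the scheme where the polymer stress
is carried by the smooth large-scale part of the flow. The known
theoretical constraint is that the velocity spectrum $E(k)$ decays
faster than $k^{-3}$. We prove that the mean absolute elastic force is
bounded by the elastic energy, at any Weissenberg number and for any
flow statistics. It follows that $E(k)\le Ck^{-4}\ln k$ in two
dimensions, and that $E(k)\le Ck^{-4}$ in three dimensions if the
velocity gradient is bounded. An exact solution shows that the
exponent $4$ cannot be raised. For a short-correlated flow we also
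calculate the exponent itself, in the short-wave approximation.
\end{abstract}

\maketitle

\section*{Introduction}

A dilute solution of long polymers can flow chaotically at vanishing
Reynolds number. This state, elastic turbulence \cite{GS}, is
sustained by the stress of the molecules that the flow has stretched.
The velocity is dominated by the largest scale, and yet its spectrum
has a power tail, $E(k)\propto k^{-\beta}$.

The tail was explained by Fouxon and Lebedev \cite{FL}. In their theory
a smooth large-scale flow advects and stretches the stress, and the
small-scale velocity is the viscous response to the resulting fine
structure. The exponent is given implicitly by the Lagrangian
statistics, and the universal conclusion is $\beta>3$. Time records in
experiments give exponents between $3.3$ and $3.6$ \cite{BSS}, though
temporal and spatial exponents need not agree \cite{Foggi}. Spatial
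spectra in simulations are close to $k^{-4}$ \cite{Singh,Lellep,Garg}.
Recently Rosti and Mazzino \cite{RM} obtained $\beta=5-2\bar a$ from a
closure for stress sheets whose amplitude scales as the power $-\bar a$
of their thickness. They take the value $\bar a\simeq1/2$ from
simulations. To our knowledge, no bound stronger than $\beta>3$ has been
derived from the equations of motion.

A $k^{-4}$ tail is also seen below the viscous scale in
magnetohydrodynamic simulations \cite{CLV,Sch04}. Schekochihin
{\it et al.} \cite{Sch02,Sch04} traced it to the folded structure of the
field: the tension force involves only the slow variation along the
folds. They established this reduction of the force for one-point
moments in a white-noise flow, and found the spectrum of the force
numerically. We use their physical idea, and show that for polymers it
is a deterministic property of every sufficiently smooth flow.

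Our central result is that the force $\bm F=\nabla\cdot\Pi$ produced by
the polymer stress $\Pi$ obeys
\[
\int|\bm F|\,d\bm x\le C\,\sup_t\int\tr\Pi\,d\bm x
\]
at all times. The derivative on the left thus costs nothing, however
thin the stress layers become. This inequality and its spectral
counterpart replace $\beta>3$ by
\[
\beta\ge4\quad(d=2),\qquad\qquad
\beta\ge4-\frac1{p-1}\quad(d=3),
\]
where $d$ is the dimension and $p>2$ is the order of any finite moment
of the velocity gradient. No closure, isotropy, decorrelation or
geometry of the stress is assumed.

As in Ref.~\cite{FL}, the stress is transported by the large-scale
velocity. We keep its full nonlinear back reaction on that velocity and
do not linearize the stress. We do not prove the bounds for the system
in which velocity of all scales transports the stress.

Section \ref{sec:basic} formulates the equations and represents the
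stress as a superposition of material lines. The bounds on the force
are obtained in Section \ref{sec:force}. In Section \ref{sec:elastic}
we deduce the bounds on the spectrum, show that they are attained, and
find $\beta$ for a short-correlated flow. Only this last calculation
involves an approximation. Two inequalities for smooth curves are proved
in the Appendix.

\section{Basic Relations}
\label{sec:basic}

The fluid fills a periodic box of side $2\pi$ and volume $V$, with
$d=2$ or $3$. In an incompressible flow $\bm u$ the stress per unit
mass obeys the Oldroyd-B equation
\begin{equation}
\partial_t\Pi+(\bm u\cdot\nabla)\Pi=\sigma\Pi+\Pi\sigma^T
-\frac2\tau(\Pi-\Pi_0\hat 1)+\kappa\nabla^2\Pi ,\qquad
\sigma_{ij}=\nabla_ju_i .
\label{stress}
\end{equation}
Here $\tau$ is the relaxation time, $\Pi_0\ge0$ is the equilibrium
stress, and the diffusivity $\kappa\ge0$ may vanish. We take
\begin{equation}
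\Pi(0)=\sum_{\alpha=1}^d\rho_\alpha\,\bm e_\alpha\bm e_\alpha ,
\label{init}
\end{equation}
where $\bm e_\alpha$ are the coordinate vectors and $\rho_\alpha$ is a
finite nonnegative measure independent of $x_\alpha$. Polymers initially
at equilibrium correspond to $\rho_\alpha=\Pi_0$. The quantity
$H(t)=\int\tr\Pi\,d\bm x$ is twice the elastic energy. Fourier
coefficients are $\hat g_{\bm q}=\int g\,e^{-i\bm q\cdot\bm x}d\bm x$
with integer $\bm q$, and $\|g\|_p$ is the $L^p$ norm (the total mass
if $p=1$ and $g$ is a measure).

\subsection{Lagrangian Description}

Consider a material line that is straight at its birth time $t_\Gamma$:
$\bm\Gamma(t_\Gamma,a)=\bm y+a\bm e_\alpha$, with $\bm y\perp\bm e_\alpha$
and $0\le a\le2\pi$. It then moves according to
$d\bm\Gamma=\bm u(t,\bm\Gamma)dt+\sqrt{2\kappa}\,d\bm W$, where the
Brownian motion $\bm W$ is the same for all its points. The line stays
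closed on the torus. With primes denoting $\partial_a$, we assign to it
a stress and an energy,
\begin{equation}
\Pi_\Gamma=\int_0^{2\pi}\!\bm\Gamma'\bm\Gamma'\,
\delta(\bm x-\bm\Gamma)\,da ,\qquad
h_\Gamma(t)=\int_0^{2\pi}\!|\bm\Gamma'|^2da\ge2\pi .
\label{line}
\end{equation}
The inequality follows from $\int\bm\Gamma'da=2\pi\bm e_\alpha$.

Since $\partial_t\bm\Gamma'=\sigma\bm\Gamma'$, It\^o's formula shows
that the average of $\Pi_\Gamma$ over $\bm W$ solves
Eq.~(\ref{stress}) without the relaxation term. Both the initial stress
and the source $2\Pi_0\hat1/\tau$ are superpositions of straight lines.
Hence
\begin{equation}
\Pi(t)=\int_{t_\Gamma\le t}\!d\omega\;e^{-2(t-t_\Gamma)/\tau}\,\Pi_\Gamma(t),
\qquad
H(t)=\int_{t_\Gamma\le t}\!d\omega\;e^{-2(t-t_\Gamma)/\tau}\,h_\Gamma(t).
\label{super}
\end{equation}
The positive measure $d\omega$ equals $\rho_\alpha(d\bm y)$ at
$t_\Gamma=0$ and $(2\Pi_0/\tau)\,dt_\Gamma\,d\bm y$ at $t_\Gamma>0$. It
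includes the sum over $\alpha$ and the average over $\bm W$.

Because the line is closed, integration by parts gives its force
without end terms:
\begin{equation}
\bm F_\Gamma=\nabla\cdot\Pi_\Gamma
=\int_0^{2\pi}\!\bm\Gamma''\,\delta(\bm x-\bm\Gamma)\,da .
\label{lineforce}
\end{equation}
Only derivatives along the line appear. The task is to control
$\bm\Gamma''$ by $|\bm\Gamma'|^2$ after arbitrarily many foldings.

\subsection{Dynamic Equations at Small Reynolds Number}
\label{sec:model}

The total velocity $\bm v$ has zero mean and solves the Stokes equation,
\begin{equation}
\nu\nabla^2\bm v-\nabla P+\bm F+\bm f=0,\qquad \nabla\cdot\bm v=0,\qquad
\hat{\bm u}_{\bm q}=G_{\bm q}\hat{\bm v}_{\bm q}.
\label{stokes}
\end{equation}
The last relation defines $\bm u$ as the large-scale part of $\bm v$.
The filter satisfies $0\le G_{\bm q}=G_{-\bm q}\le1$ and vanishes for
$q>K$, where $K$ is arbitrary but fixed. The driving force $\bm f$ has
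zero mean, is bounded and continuous in time, and contains only
harmonics with $q\le K$.

The linearized equations of Ref.~\cite{FL} keep one effect of the
small-scale velocity on the stress. A packet with wave vector $\bm k$ is
damped at the rate $\xi=\bm k\cdot\Pi\bm k/\nu k^2$, which is treated
there as a stationary noise. However, $\dot{\bm k}=-\sigma^T\bm k$, so
in the limit $\Pi_0=\kappa=0$ of that theory the stretching terms cancel:
\begin{equation}
\frac{d}{dt}(\bm k\cdot\Pi\bm k)=-\frac2\tau\,\bm k\cdot\Pi\bm k,\qquad
\xi(t)=\xi(0)\,e^{-2t/\tau}\,\frac{k^2(0)}{k^2(t)} .
\label{xi}
\end{equation}
A packet that stays above its initial wavenumber suffers a total
damping $\int\xi\,dt\le\xi(0)\tau/2$, whatever scale it reaches. This
motivates leaving the effect out of Eq.~(\ref{stress}).

The system (\ref{stress}), (\ref{stokes}) has bounded energy. Indeed,
$G_{\bm q}\ge G_{\bm q}^2$ gives
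\[
\int\Pi_{ij}\sigma_{ij}\,d\bm x
=\int(\bm f\cdot\bm u-\nu\nabla_ju_i\nabla_jv_i)\,d\bm x
\le\|\bm f\|_2\|\nabla\bm u\|_2-\nu\|\nabla\bm u\|_2^2
\le\frac{\|\bm f\|_2^2}{4\nu},
\]
and the trace of Eq.~(\ref{stress}) then yields
\begin{equation}
H(t)\le H_*=\max\Big\{H(0),\;
d\,\Pi_0V+\frac{\tau}{4\nu}\sup_t\|\bm f\|_2^2\Big\}.
\label{energy}
\end{equation}
The stress is nonnegative, so $|\hat\Pi_{\bm q}|\le H_*$. Thus each of
the finitely many harmonics of $\bm u$ is bounded. These harmonics are
determined on short time intervals by the usual contraction argument,
and the bound continues the solution to all times. Every spatial
derivative of $\bm u$ is bounded uniformly in $t$ and $\kappa$.

\section{Mechanism of force reduction: stress in a smooth flow}
\label{sec:force}

In this section $\bm u$ is any incompressible periodic flow, continuous
in time. We assume that at all times the operator norm of $\sigma$ is at
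most $\Lambda$ and the spatial derivatives of $\bm u$ of orders
$1,\dots,n$ are at most $U$, where
\begin{equation}
n\ge5,\qquad n>\Lambda\tau .
\label{ncond}
\end{equation}
For an infinitely smooth flow this places no restriction on the
Weissenberg number $\Lambda\tau$.

{\it There are constants $C$ and $T$, depending only on
$d,n,\tau,\Lambda,U$, such that the solution of Eqs.~(\ref{stress}),
(\ref{init}) satisfies, for all $t\ge0$ and all integers $k\ge2$,}
\begin{align}
\|\bm F(t)\|_1&\le C\,\bar H(t),\label{main1}\\
\sum_{q\le k}|\hat{\bm F}_{\bm q}(t)|^2&\le
C\,\bar H^2(t)\,k^{d-1}\ln k ,\label{main2}
\end{align}
{\it where}
$\bar H(t)=\sum_{0\le j\le t/T}2^{-j}H(t-jT)\le2\sup_{t'\le t}H(t')$.

The reason is as follows. A smooth arc of unit size that occupies a
label interval of length $|I|$ has $|\bm\Gamma'|\sim|I|^{-1}$ and
$|\bm\Gamma''|\lesssim|I|^{-2}$. Its force is then no larger than its
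energy, which is of order $|I|^{-1}$. Sharp folds can exert more force
than their energy suggests, but in a smooth flow they multiply more
slowly than relaxation erases them. To count them we adapt Yomdin's
method of cutting curves \cite{Yomdin}, which was applied to dynamo
growth rates in Ref.~\cite{KY}. The resulting recursion is of the
Lasota--Yorke type \cite{LY}.

Fix $0<\epsilon\le1$. To a label interval $I$ with left end $a_I$ we
associate the curve $\bm\gamma(s)=\bm\Gamma(a_I+|I|s)$, $0\le s\le1$. We
call the piece {\it regular} if $|\bm\gamma^{(j)}(s)|\le\epsilon$ for
all $s$ and $1\le j\le n$. For a partition of $[0,2\pi]$ into regular
pieces we put
\begin{equation}
\Phi=\sum_I|I|^{-1}.
\end{equation}
Two properties of such partitions are proved in the Appendix.

First, for every $T$ one can choose $\epsilon$ so that a regular
partition at time $t$ can be refined to a regular partition at any time
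$t'\in[t,t+T]$, with
\begin{equation}
\Phi(t')\le\theta\,\Phi(t)+c\,\epsilon^{-2}h_\Gamma(t'),\qquad
\theta=c\,e^{2\Lambda T/n}.
\label{cut}
\end{equation}
The constant $c$ depends only on $n$ and $d$, and not on $T$.

Second, the force
$\bm\mu=\int_0^1\bm\gamma''\delta(\bm x-\bm\gamma)\,ds$ of a regular
piece obeys
\begin{equation}
\|\bm\mu\|_1\le1,\qquad
\sum_{q\le k}|\hat{\bm\mu}_{\bm q}|^2\le c\,k^{d-1}\ln k .
\label{piece}
\end{equation}

Since $n>\Lambda\tau$, we can fix $T$ so large that
\begin{equation}
\theta\,e^{-2T/\tau}\le1/2 .
\label{half}
\end{equation}
We then fix $\epsilon$. Let $t_j=t-jT$, and for a given line let $t_J$
be the earliest of these times that is not before its birth. At birth
the line is straight, and $\lceil2\pi/\epsilon\rceil$ equal intervals
form a regular partition. One application of (\ref{cut}), together with
$h_\Gamma\ge2\pi$, gives $\Phi(t_J)\le Ch_\Gamma(t_J)$. After $J$ more
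applications,
\[
\Phi(t)\le C\sum_{j=0}^J\theta^j\,h_\Gamma(t_j).
\]

By Eq.~(\ref{lineforce}), $\bm F_\Gamma=\sum_I|I|^{-1}\bm\mu_I$. Let
$\mathcal N(\bm F)$ be either $\|\bm F\|_1$ or
$(k^{d-1}\ln k)^{-1/2}(\sum_{q\le k}|\hat{\bm F}_{\bm q}|^2)^{1/2}$.
Both obey the triangle inequality, so (\ref{piece}) gives
$\mathcal N(\bm F_\Gamma)\le C\Phi(t)$. Using (\ref{half}), we find
\begin{equation}
e^{-2(t-t_\Gamma)/\tau}\,\mathcal N(\bm F_\Gamma(t))\le
C\sum_{j:\,t_j\ge t_\Gamma}2^{-j}\,
e^{-2(t_j-t_\Gamma)/\tau}\,h_\Gamma(t_j).
\end{equation}
We integrate over $d\omega$. By Eq.~(\ref{super}) the left side bounds
$\mathcal N(\bm F(t))$, and the $j$th term on the right becomes
$2^{-j}H(t_j)$. This proves (\ref{main1}) and (\ref{main2}). None of the
constants depends on $\kappa$ or $\Pi_0$.

\section{Elastic turbulence}
\label{sec:elastic}

\subsection{Bounds on the Velocity Spectrum}

We return to the coupled system (\ref{stress}), (\ref{stokes}). By
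Section \ref{sec:model}, each of its solutions meets the conditions of
Section \ref{sec:force} for some $n$, and $\bar H\le2H_*$. The constants
below depend on $d,\nu,\tau,K,H_*$ and the bound on $\bm f$, but not on
$t$, $k$ or $\kappa$. We define the spectrum by averaging over an octave,
\[
E(k)=\frac1k\sum_{k<q\le2k}|\hat{\bm v}_{\bm q}|^2,\qquad k>2K .
\]
At these wavenumbers
$|\hat{\bm v}_{\bm q}|\le|\hat{\bm F}_{\bm q}|/\nu q^2$, and
(\ref{main2}) gives $E(k)\le Ck^{d-6}\ln k$. In particular,
\begin{equation}
E(k)\le C\,k^{-4}\ln k\qquad(d=2).
\label{two}
\end{equation}
This holds at every instant for every solution, and hence for any time
average.

In three dimensions we use (\ref{main1}). Let $\bm v_k$ be the field
with harmonics $\chi(q/k)\hat{\bm v}_{\bm q}$, where $\chi$ is smooth,
equals $1$ on $[1,2]$ and vanishes outside $[1/2,4]$. This field is the
convolution of $\bm F$ with a kernel of $L^1$ norm at most $Ck^{-2}$. It
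is also the convolution of $\nabla\bm v$ with a kernel of $L^1$ norm at
most $Ck^{-1}$. Both estimates follow by rescaling the smooth Fourier
multipliers. Therefore
\begin{equation}
\|\bm v_k\|_1\le Ck^{-2},\qquad
\|\bm v_k\|_p\le Ck^{-1}\|\nabla\bm v\|_p .
\label{band}
\end{equation}
For $2<p\le\infty$, H\"older's inequality reads
$\|\bm v_k\|_2^2\le\|\bm v_k\|_1^{(p-2)/(p-1)}\|\bm v_k\|_p^{p/(p-1)}$.
We conclude that
\begin{equation}
E(k)\le C\,\|\nabla\bm v\|_p^{\,p/(p-1)}\;k^{-4+1/(p-1)}
\qquad(d=2,3).
\label{three}
\end{equation}
The inequality can be averaged over time whenever
$\langle|\nabla\bm v|^p\rangle$ is finite. Reference \cite{FL} assumes
that the small-scale gradients are weaker than the large-scale ones.
Read pointwise, this is the case $p=\infty$, and then
$E(k)\le Ck^{-4}$. Conversely, an exponent $\beta<4$ requires all
moments of the gradient of order $p>1+1/(4-\beta)$ to diverge.

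The first bound in (\ref{band}) also fixes one scaling exponent exactly.
Let $\Sigma_p(r)$ be the average of
$|\bm v(\bm x+\bm r)-2\bm v(\bm x)+\bm v(\bm x-\bm r)|^p$ over $\bm x$
and over the directions of $\bm r$. Decompose $\bm v$ into octaves with
a smooth partition of unity. The octave $k$ contributes at most
$C\min(1,k^2r^2)k^{-2}$ to $\Sigma_1$. Any nonzero harmonic of $\bm v$
gives a lower bound proportional to $r^2$. Thus, at small $r$,
\begin{equation}
c\,r^2\le\Sigma_1(r)\le Cr^2\ln(1/r),
\label{zeta}
\end{equation}
where $c>0$ depends on that harmonic. The first-order exponent is
exactly $2$ in both dimensions.

It follows that a $k^{-4}$ spectrum, for which $\Sigma_2\sim r^3$, is
necessarily intermittent. By H\"older's inequality,
$\Sigma_4/\Sigma_2^2\ge\Sigma_2/\Sigma_1^2\gtrsim1/(r\ln^2r)$. The
flatness $\propto r^{-1.6}$ found numerically in Ref.~\cite{Singh} is
consistent with this bound.

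\subsection{A Flow with the Limiting Spectrum}

Let $\Pi_0=\kappa=0$ and take the cellular flow
\[
\bm u=\frac2\tau\,(\sin x\cos y,\,-\cos x\sin y),\qquad
\Pi(0)=2\Theta_0\,\delta(y)\,\bm e_x\bm e_x .
\]
The line $y=0$ is invariant, and its points move according to
$\tan(x/2)=e^{2t/\tau}\tan(a/2)$. Equation (\ref{super}) gives
\begin{equation}
\Pi(t)=\Theta_0\big[1+\cos x+e^{-4t/\tau}(1-\cos x)\big]\,
\delta(y)\,\bm e_x\bm e_x .
\label{sheet}
\end{equation}
The energy is bounded. With a sharp filter, this flow is realized in the
coupled system by a bounded $\bm f$ that drives $\bm u$ and cancels the
harmonics of $\bm F$ with $q\le K$. As $t\to\infty$ the force tends to
$-\Theta_0\sin x\,\delta(y)\bm e_x$, and it induces the velocity
\begin{equation}
-\frac{\Theta_0}{2\pi\nu}\sum_{l=-\infty}^\infty
\frac{(l^2\sin x\cos ly,\;-l\cos x\sin ly)}{(1+l^2)^2}.
\label{resp}
\end{equation}
This field has a bounded gradient, which jumps at $y=0$, and its
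spectrum is $E(k)\propto k^{-4}$. The exponent $4$ is therefore optimal
in (\ref{two}). Extending the flow uniformly in $z$ shows that it is
optimal in (\ref{three}) at $p=\infty$.

If in three dimensions $\delta(y)$ is replaced by $\delta(y)\delta(z)$,
the stress forms a filament. The same calculation then gives
$E(k)\propto k^{-3}$, with an unbounded gradient. Some condition on
$\nabla\bm v$ is thus unavoidable for $d=3$.

The limiting sheet also solves the equations with no filter,
$\bm u=\bm v$. Take the steady force
$\bm f=f_0(\sin x\cos y,-\cos x\sin y)$ with $f_0>4\nu/\tau$, so that
$\bm v$ is the sum of $\bm f/2\nu$ and (\ref{resp}). Choose
\[
\Theta_0=\pi\Big(f_0-\frac{4\nu}\tau\Big)\Big/
\sum_{l=-\infty}^\infty\frac{l^2}{(1+l^2)^2}.
\]
Then $\bm v=(2/\tau)\sin x\,\bm e_x$ on the sheet. Equation
(\ref{stress}), written in divergence form, involves only $\bm v$ and
$\partial_x\bm v$ there, and both are continuous. It reduces to
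$v_x\partial_x\Theta=(\partial_xv_x-2/\tau)\Theta$, which
$\Theta=\Theta_0(1+\cos x)$ satisfies. This weak solution is an explicit
instance of the birefringent strands of Ref.~\cite{HRC}. Concentration
of stress in this geometry was found numerically in Ref.~\cite{TS}.

\subsection{The Exponent in a Short-Correlated Flow}

The bounds do not give the value of $\beta$ in a particular flow. We
now calculate it for $\kappa=0$ when $\bm u$ is Gaussian, white in time,
homogeneous, isotropic and smooth on a scale $\ell$
\cite{Kazantsev,Kraichnan}. As in Ref.~\cite{FL}, we use the short-wave
approximation $k\ell\gg1$ and regard the stress fluctuations at the
scale $\ell$ as a finite input. This subsection is an asymptotic
calculation, and the preceding proofs do not depend on it.

Along a trajectory,
\[
\langle\sigma_{ij}(t)\sigma_{kl}(t')\rangle=\frac{2\lambda}{d(d-1)}
\big[(d+1)\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}
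-\delta_{il}\delta_{jk}\big]\delta(t-t'),
\]
where $\lambda$ is the Lyapunov exponent. We put $\Wi=\lambda\tau$. The
second derivatives of $\bm u$ are white noises independent of $\sigma$.
The divergence of Eq.~(\ref{stress}) is the exact equation
\begin{equation}
(\partial_t+\bm u\cdot\nabla)F_i=\sigma_{ij}F_j-\frac2\tau F_i
+\Pi_{jl}\nabla_j\nabla_lu_i ,
\label{forceeq}
\end{equation}
which contains no derivatives of $\Pi$.

The amplitudes of a wave packet are related by
$\hat{\bm F}=i\hat\Pi\bm k$. We shall find $\hat F\sim\hat\Pi/\ell$, so
$\hat\Pi$ is transverse to $\bm k$ up to corrections of order
$1/k\ell$. We therefore write $\hat\Pi\propto\bm b\bm b$ with
$\bm b\cdot\bm k=0$. Then
\begin{equation}
\dot{\bm k}=-\sigma^T\bm k,\qquad
\dot{\bm b}=\sigma\bm b-\bm b/\tau,\qquad
\dot{\hat{\bm F}}=\sigma\hat{\bm F}-2\hat{\bm F}/\tau
+b_jb_l\nabla_j\nabla_l\bm u .
\label{packet}
\end{equation}

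Let $\dot{\bm w}=\sigma\bm w$, and let $\vartheta$ be the angle between
$\bm w$ and $\bm k$. Both $\ln w$ and $\ln k$ have drift $\lambda$ and
variance $2\lambda/d$ per unit time. Their covariance per unit time is
$2\lambda(1-d\cos^2\vartheta)/d(d-1)$. Hence the mean growth rate of
$w^pk^{-z}$ is $L(p,z)+2\lambda pz\cos^2\vartheta/(d-1)$, where
\begin{equation}
L(p,z)=\frac\lambda d\Big[p^2+z^2+d(p-z)-\frac{2pz}{d-1}\Big].
\end{equation}
As a check, for $d=3$ the minimum of $L(2,z)$ lies at $z=5/2$, which
gives Kazantsev's magnetic spectrum $k^{3/2}$.

Consider the following sums over packets, with components taken along
and across $\bm k$:
\[
M=\langle b^4k^{-z}\rangle,\qquad
M_\parallel=\langle\hat F_\parallel^2k^{-z}\rangle,\qquad
M_\perp=\langle\hat F_\perp^2k^{-z}\rangle .
\]
They are the Mellin transforms of the spectra of the stress and of the
potential and solenoidal parts of the force. The product
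$\hat{\bm F}\cdot\bm k$ is unaffected by $\sigma$. Using this and the
growth rate above, we obtain the closed system
\begin{align}
\dot M&=-\Delta_0M, &\Delta_0&=4/\tau-L(4,z),\nonumber\\
\dot M_\parallel&=-\Delta_\parallel M_\parallel+s_2M,
&\Delta_\parallel&=4/\tau-L(0,z+2),\label{moments}\\
\dot M_\perp&=-\Delta_\perp M_\perp+4\lambda M_\parallel
+[s_1+(d-2)s_2]M, &\Delta_\perp&=4/\tau-L(2,z).\nonumber
\end{align}
Here $s_1,s_2\sim\lambda/\ell^2$ are the positive intensities of the
noise $b^{-2}b_jb_l\nabla_j\nabla_l\bm u$ along $\bm b$ and in one
direction across it. For $d=3$ a transverse $\hat\Pi$ may also have a
nonzero determinant in the plane normal to $\bm k$. That determinant
evolves as $k^2e^{-4t/\tau}$, so its moment decays at the rate
$\Delta_0+6\lambda$ and does not affect the leading pole found below.

Injection at $k\sim1/\ell$ adds to (\ref{moments}) sources that are
analytic in $z$. In the steady state $M$ has a simple pole at the
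smaller root $z_1$ of $\Delta_0$, so the stress spectrum is
$S(k)\propto k^{z_1-1}$. The differences
\[
\Delta_\perp-\Delta_0=\frac\lambda d\Big[12+2d-\frac{4z}{d-1}\Big],\qquad
\Delta_\parallel-\Delta_0=\frac\lambda d\Big[12+6d-4z-\frac{8z}{d-1}\Big]
\]
are positive for $z<2$. If $z_1<2$, the leading pole of $M_\perp$ is
therefore the same, and its residue is positive. The solenoidal force
then has a spectrum proportional to $S(k)$, and
\begin{equation}
E(k)\sim\frac{S(k)}{\nu^2\ell^2k^4},\qquad\beta=5-z_1 .
\end{equation}
The corresponding relation in Ref.~\cite{FL} has $k^2$ in place of
$\ell^2k^4$. It misses the alignment expressed by Eq.~(\ref{xi}).
Solving $\Delta_0=0$, we find
\begin{equation}
\beta=\sqrt{1+\frac8\Wi}\quad(d=2),\qquad\qquad
\beta=\frac32+\frac12\sqrt{\frac{48}\Wi-63}\quad(d=3).
\label{beta}
\end{equation}

The mean elastic energy is finite when $L(2,0)<2/\tau$, that is, when
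$\Wi<d/(d+2)$. Throughout this range $z_1<3/2$, as required. The mean
stress greatly exceeds $\Pi_0$ as $\Wi$ approaches the end of the range,
and there
\begin{equation}
\beta\to\sqrt{17}\approx4.12\quad(d=2),\qquad\qquad
\beta\to\frac{3+\sqrt{17}}2\approx3.56\quad(d=3).
\end{equation}
The two-dimensional exponent respects (\ref{two}), although a
white-noise flow lies outside the conditions of Section
\ref{sec:force}. The three-dimensional exponent falls below $4$ for
$\Wi>6/11$. Back reaction changes the statistics of a real flow, so
these numbers should not be taken as predictions for a given experiment.

\section{Conclusion}

In a smooth flow the polymer stress is a superposition of smooth arcs
whose total force is controlled by the elastic energy. When the stress
is transported by the large-scale velocity, this raises the bound on the
spectral exponent from $3$ to $4$. The new bound is unconditional in two
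dimensions, holds in three dimensions for bounded gradients, and is
attained by an exact solution. The value $4$ seen in simulations is thus
the smallest that this scheme allows for a flow with bounded gradients.

We have not shown that a chaotic flow must reach this value, and
Eq.~(\ref{beta}) shows that in general the exponent depends on the
flow. The constants in the bounds grow with the filter wavenumber $K$,
so the bounds concern the far tail of the spectrum. Removing the filter,
and allowing for finite extensibility of the molecules, remain open
problems. The inequalities (\ref{main1}) and (\ref{main2}) make no use
of the momentum equation, and they apply at any Reynolds number to flows
with bounded derivatives.

\appendix

\section{Geometry of Material Lines}

Below, $c$ denotes constants that depend only on $n$ and $d$.

\subsection{Inequality for the partition}

Let $\varphi$ be the flow map from $t$ to $t'\le t+T$. By Gronwall's
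inequality, its first derivative is bounded by $A=e^{\Lambda T}$, and
its derivatives of orders $2,\dots,n$ are bounded by some $B$ that
depends only on $U,T,n,d$. The Brownian displacement is uniform in space
and does not enter these bounds.

Let $\bm\gamma$ be a regular piece with label interval $I$. By the chain
rule, $(\varphi\circ\bm\gamma)^{(n)}$ is the sum of
$D\varphi\,\bm\gamma^{(n)}$ and terms at least quadratic in the
derivatives of $\bm\gamma$. We choose $\epsilon\le1$ with
$cB\epsilon\le1$. Then
\[
|(\varphi\circ\bm\gamma)^{(n)}|\le A\epsilon+cB\epsilon^2\le2A\epsilon .
\]
Cut $I$ into $N_1=\lceil(2A)^{1/n}\rceil\le4A^{1/n}$ equal intervals
$I'$. On each of them the line at time $t'$, reparametrized by $[0,1]$,
is a curve $\bm g$ with $|\bm g^{(n)}|\le2A\epsilon/N_1^n\le\epsilon$.

The function $\bm g'$ differs from its Taylor polynomial of degree $n-2$
by a remainder whose derivatives of orders $0,\dots,n-1$ are all at most
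$\epsilon$. All norms on polynomials of this degree are equivalent.
Therefore
\begin{equation}
\max_{1\le j\le n}\sup_s|\bm g^{(j)}|\le c\,(\epsilon+\|\bm g'\|_2),\qquad
\|\bm g'\|_2^2=|I'|\int_{I'}|\bm\Gamma'(t',a)|^2da .
\end{equation}
Now cut $I'$ into $N_2=\lceil c(1+\|\bm g'\|_2/\epsilon)\rceil$ equal
intervals. The $j$th derivative is divided by $N_2^j\ge N_2$, so all the
new pieces are regular. Together they contribute to $\Phi$ the amount
\[
\frac{N_2^2}{|I'|}\le\frac{c}{|I'|}
+\frac c{\epsilon^2}\int_{I'}|\bm\Gamma'(t',a)|^2da .
\]
Finally,
$\sum_{I'\subset I}|I'|^{-1}=N_1^2/|I|\le16e^{2\Lambda T/n}/|I|$.
Summing over $I'$ and $I$ gives (\ref{cut}).

\subsection{Inequality for the force of one piece}

The first bound in (\ref{piece}) follows from $|\bm\gamma''|\le1$. For
the second it suffices to treat one component $\mu_i$. Put
$x(s)=\gamma_i(s)$, and let $\tilde\mu$ be the image of the measure
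$|x''|ds$ under the map $s\mapsto x(s)$.

We use the Fej\'er kernel $\Psi(y)=\sum_{|l|<2k}(1-|l|/2k)e^{ily}$,
which satisfies $0\le\Psi\le2k$. Its coefficients are at least $1/2$ for
$|l|\le k$. Bounding all factors but the $i$th by $2k$, we get
\begin{equation}
\sum_{q\le k}|\hat\mu_{i,\bm q}|^2\le
2^d\iint\prod_{j=1}^d\Psi(x_j-y_j)\,d\mu_i(\bm x)\,d\mu_i(\bm y)
\le2^d(2k)^{d-1}Q^2(\tilde\mu),
\label{fejer}
\end{equation}
where
$Q^2(\tilde\mu)=\iint\Psi(y-y')\,d\tilde\mu(y)\,d\tilde\mu(y')$. The
functional $Q$ obeys the triangle inequality and is monotone on positive
measures. It remains to show that $Q(\tilde\mu)\le c\sqrt{\ln k}$.

Let $\eta$ run over $1/2,1/4,\dots$. For a given $\eta$, cut $[0,1]$
into $\lceil(4/\eta)^{1/(n-2)}\rceil$ equal intervals. On each of them
$x''$ is within $\eta/4$ of its Taylor polynomial of degree $n-3$. The
set where this polynomial exceeds $3\eta/4$ in modulus consists of at
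most $2n$ intervals. Thus the set $\{\eta<|x''|\le2\eta\}$ is covered by
at most $c\,\eta^{-1/(n-2)}$ intervals $J$, on each of which $x''$ keeps
its sign and $|x''|\ge\eta/2$. Consequently $|x''|ds$ is majorized by
the sum, over $\eta$ and $J$, of the measures $2\eta\,ds$ restricted
to $J$.

On $J$ the function $x'$ is monotone. Let $s_0$ minimize $|x'|$ on the
closure of $J$, and put $y_0=x(s_0)$. On either side of $s_0$ the
function $x$ is monotone and $|x'|$ grows away from $s_0$. Integrating
$(x'^2)'=2x'x''$ gives
\[
x'(s)^2\ge\eta\,|x(s)-y_0| .
\]
The image of $2\eta\,ds$ on $J$ therefore has density at most
$4\eta^{1/2}|y-y_0|^{-1/2}$, and it is supported in $|y-y_0|\le1$. The
Fourier coefficients of this majorant are at most
$c\,\eta^{1/2}(1+|l|)^{-1/2}$, so its $Q$ is at most
$c\sqrt{\eta\ln k}$. Summing over $J$ and $\eta$,
\begin{equation}
Q(\tilde\mu)\le c\sqrt{\ln k}\,\sum_\eta\eta^{1/2-1/(n-2)} .
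\end{equation}
The series converges for $n\ge5$. Together with (\ref{fejer}), this
proves (\ref{piece}).

\begin{thebibliography}{99}

\bibitem{GS} A. Groisman and V. Steinberg, Nature {\bf 405}, 53 (2000).

\bibitem{FL} A. Fouxon and V. Lebedev, Phys. Fluids {\bf 15}, 2060
(2003); arXiv:nlin/0207008.

\bibitem{BSS} T. Burghelea, E. Segre, and V. Steinberg, Phys. Fluids
{\bf 19}, 053104 (2007).

\bibitem{Foggi} G. Foggi Rota {\it et al.}, Int. J. Multiphase Flow
{\bf 197}, 105630 (2026).

\bibitem{Singh} R. K. Singh, P. Perlekar, D. Mitra, and M. E. Rosti,
Nat. Commun. {\bf 15}, 4070 (2024).

\bibitem{Lellep} M. Lellep, M. Linkmann, and A. Morozov, Proc. Natl.
Acad. Sci. USA {\bf 121}, e2318851121 (2024).

\bibitem{Garg} P. Garg and M. E. Rosti, arXiv:2608.26479 (2026).

\bibitem{RM} M. E. Rosti and A. Mazzino, arXiv:2611.11953 (2026).

\bibitem{CLV} J. Cho, A. Lazarian, and E. T. Vishniac, Astrophys. J.
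{\bf 566}, L49 (2002).

\bibitem{Sch04} A. A. Schekochihin, S. C. Cowley, S. F. Taylor,
J. L. Maron, and J. C. McWilliams, Astrophys. J. {\bf 612}, 276 (2004).

\bibitem{Sch02} A. Schekochihin, S. Cowley, J. Maron, and L. Malyshkin,
Phys. Rev. E {\bf 65}, 016305 (2002).

\bibitem{Yomdin} Y. Yomdin, Israel J. Math. {\bf 57}, 285 (1987).

\bibitem{KY} I. Klapper and L.-S. Young, Commun. Math. Phys. {\bf 173},
623 (1995).

\bibitem{LY} A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc.
{\bf 186}, 481 (1973).

\bibitem{HRC} O. G. Harlen, J. M. Rallison, and M. D. Chilcott,
J. Non-Newtonian Fluid Mech. {\bf 34}, 319 (1990).

\bibitem{TS} B. Thomases and M. Shelley, Phys. Fluids {\bf 19}, 103103
(2007).

\bibitem{Kazantsev} A. P. Kazantsev, Sov. Phys. JETP {\bf 26}, 1031
(1968).

\bibitem{Kraichnan} R. H. Kraichnan, J. Fluid Mech. {\bf 64}, 737 (1974).

\end{thebibliography}

\end{document}
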